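# IDENTIFICATION OF HIDDEN FRACTIONAL STOCHASTIC EQUATIONS FROM FIXED-STEP OBSERVATIONS

Claude

*Autonomous unpublished manuscript*

We consider a nonlinear dissipative equation driven by a fractional Brownian motion with Hurst parameter $H\ne1/2$. It is observed at a fixed time step through an unknown sensor, which may be noisy and need not be injective. Under two explicit nondegeneracy conditions, we prove that the law of the observations determines the dimension of the state, the parameter $H$, and the drift and the sensor up to a rigid motion. All four are estimated, strongly consistently, from one trajectory. The proof rests on a rigidity theorem: the tails of the correlations of functionals of fractional noise with exponentially fading memory determine those functionals up to a linear all-pass filter.

**1. Introduction.** Equations driven by fractional Brownian motion (fBm) are used to model network traffic, volatility and anomalous transport. In such applications the state is seldom seen. One records a noisy function of it, at a frequency that cannot be increased at will. The first statistical question is whether such data determine the equation.

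For Brownian noise they often do not. Even a fully observed linear equation is subject to aliasing [9], and the drift of a hidden equation may leave no trace in the data (Section 5). Positive results for latent nonlinear diffusions include [11] and [21]; both assume an injective observation map.

For fBm, likelihood theory from a continuous record was developed in [12] for a linear drift, and by Tudor and Viens [20] for a drift $\theta b$ with $b$ nonlinear and known. A Riemann sum version of the estimator is also asserted in [20] to be consistent at a fixed step. We make no use of that assertion. Its proof transfers almost sure long-time statements between laws that are only locally equivalent, and its Brownian analogue, for $b(x)=x$ and $\theta<0$, converges to $e^\theta-1$.

The general fixed-step results of Panloup, Tindel and Varvenne [16] and of Haress and Richard [10] concern a fully observed state and a finite-dimensional parameter. They assume identifiability, and verify it for Ornstein–Uhlenbeck processes and small perturbations of them. For linear Gaussian models, Tsai and Chan [19] observed that long memory prevents aliasing. See [1] for a recent survey.

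We take the sampling step as the unit of time, which loses nothing by self-similarity, and study
$$
dX_t=b(X_t)\,dt+dB_t,\qquad Y_n\sim q(X_n),\quad n\in\mathbb Z. \tag{1}
$$
Here $X$ takes values in $\mathbb R^d$, $B$ is an fBm with parameter $H$, and $q(x)$ is a probability law. The observations $Y_n$ are independent given $X$. None of $d,H,b,q$ is known. An invertible diffusion matrix can be absorbed in a linear change of the hidden coordinates. The drift is required to be contractive only outside a ball, so multiple wells and nongradient dynamics are allowed.

For every $H\ne1/2$, we obtain the following.

- The law of $(Y_n)$ determines $d$ and $H$, and determines $(b,q)$ up to a rigid motion (Theorem 2). It is enough that $q$ is not invariant under all translations along some line. Thus a single unknown binary detector identifies a nonlinear drift in any dimension. Sensors that ignore some coordinates are also covered, under two conditions, neither of which can be omitted.
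- One estimator of $(d,H,b,q)$ is strongly consistent for all these models with a Lipschitz sensor, without a priori bounds (Theorem 3).
- For any system driven by fBm whose memory of its input fades exponentially, the sampled law determines the continuous-time law. It even determines the map from noise to output, up to a linear all-pass filter (Theorem 1 and Corollary 1). Here no nondegeneracy or finite-dimensional state is needed.

We do not address rates of estimation.

The main tool is the diagram expansion of correlations at widely separated times, whose leading term is familiar from noncentral limit theorems [3]. We use the expansion to all orders. Different diagrams contribute linearly dependent terms, and the main new step separates them by passing to covering graphs (Proposition 1). Invariant theory then recovers the Wiener chaos kernels. The principle behind that step, that complete contractions determine tensors up to isometry, is classical; see [22, 23]. A final control argument is in the spirit of realization theory [18], where the input is known. Rigidity of a related kind is known for certain Gaussian systems with singular spectrum [13], by a different mechanism.

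Section 2 contains preliminaries. Section 3 proves the rigidity theorem and Section 4 applies it to (1). Section 5 discusses the hypotheses through linear examples, and Section 6 constructs the estimator. Technical proofs are in the Appendix.

**2. Preliminaries on fBm and Wiener chaos.** Let $B$ be a two-sided $m$-dimensional fBm with $B_0=0$. Write $(\tau_tB)_s=B_{t+s}-B_t$, and let $\mathcal F_I$ be the $\sigma$-field generated by the increments in an interval $I$. Set
$$
\beta=2-2H,\qquad \kappa=H(2H-1).
$$
The assumption $H\ne1/2$ gives $\kappa\ne0$ and $\beta\notin\mathbb Z$. Constants $C,\gamma>0$ may change from line to line.

For an $\mathbb R^m$-valued step function $\varphi$, put $\hat\varphi(\omega)=\int e^{i\omega t}\varphi(t)\,dt$ and $B(\hat\varphi)=\int\varphi\cdot dB$. This map extends to an isometry on the real Hilbert space
$$
\mathcal H=\Big\{f:\mathbb R\to\mathbb C^m:\ f(-\omega)=\overline{f(\omega)},\quad \|f\|^2=c_H\int|f(\omega)|^2|\omega|^{1-2H}d\omega<\infty\Big\}.
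$$
The shift $\tau_t$ corresponds to multiplication by $e^{i\omega t}$. If the supports of $\varphi$ and $\psi$ are at positive distance, then
$$
\mathbf E[B(\hat\varphi)B(\hat\psi)]=\kappa\iint\varphi(s)\cdot\psi(t)\,|t-s|^{-\beta}\,ds\,dt. \tag{2}
$$
Let $\mathcal H_T$ and $\mathcal H_-$ be the closed subspaces generated by step functions supported in $[-T,T]$ and in $(-\infty,0]$. The Cameron–Martin path of $f\in\mathcal H$ is $u_f(t)=\mathbf E[B_tB(f)]$.

We use two standard facts.

- The Mandelbrot–Van Ness representation [14] is causally invertible [7]. Thus there is a componentwise isometry of $\mathcal H$ onto $L^2(\mathbb R;\mathbb R^m)$ which turns shifts into translations and maps $\mathcal H_-$ onto $L^2(\mathbb R_-;\mathbb R^m)$.
- Given $\mathcal F_{(-\infty,s]}$, the law of $(B_t-B_s)_{s\le t\le s'}$ has full support among continuous paths starting at zero [6].

Every square-integrable functional has a chaos expansion $\Phi=\sum_k I_k(g_k)/k!$; see [15]. The kernel $g_k:\mathbb R^k\to(\mathbb C^m)^{\otimes k}$ has $k$ *slots*, each consisting of a frequency and a vector index. It is symmetric in these slots.

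An *all-pass filter* is a measurable map $U$ from $\mathbb R$ to the unitary $m\times m$ matrices with $U(-\omega)=\overline{U(\omega)}$. The formula $(UB)(f)=B(U^{-1}f)$ defines another fBm $UB$, and the map $B\mapsto UB$ commutes with shifts.

Finally, we split off a part of the noise that has no memory. Let $\chi\in C_c^\infty(0,1)$ and $\varepsilon\ge0$, let the $\eta_k$ be independent standard normal vectors in $\mathbb R^m$, and put
$$
Z_t=\varepsilon\sum_{k\in\mathbb Z}\eta_k\,\chi(t-k).
$$

**Lemma 1.** *For small $\varepsilon$ one can realize $B=\bar B+Z$, where $\bar B$ is a continuous centered Gaussian process independent of $(\eta_k)$ and $\frac12\|f\|^2\le\mathbf E\,\bar B(f)^2\le\|f\|^2$.*

*Proof.* Parseval's identity and the Cauchy–Schwarz inequality give
$$
\sum_k\Big|\int\varphi(t)\chi'(t-k)\,dt\Big|^2\le C\|\hat\varphi\|^2\sup_\omega\sum_{j\in\mathbb Z}|\omega+2\pi j|^{1+2H}|\hat\chi(\omega+2\pi j)|^2 .
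$$
The supremum is finite. For small $\varepsilon$, the covariance form of $Z$ is therefore at most half that of $B$. Take their difference as the covariance of $\bar B$. Continuity follows from Kolmogorov's criterion. $\square$

We call this a *splitting*; the choice $\varepsilon=0$ is allowed. The law of $(\bar B,Z)$ is invariant under integer shifts. Formula (2) holds for $\bar B$ when the supports are at distance at least one. We write $\bar{\mathcal F}_I$ for the $\sigma$-fields of $\bar B$.

**3. Rigidity for functionals of fBm.** Fix a splitting, and write $\bar\Phi=\mathbf E[\Phi\mid\bar B]$. A bounded real functional $\Phi$ of $B$ is called *local* if, for some $C,\gamma>0$,
$$
\big\|\bar\Phi-\mathbf E[\bar\Phi\mid\bar{\mathcal F}_{[-T,T]}]\big\|_{L^2}\le Ce^{-\gamma T},\qquad T\ge1. \tag{3}
$$

**Theorem 1.** *Let $B,B'$ be $m$-dimensional fBms with parameters $H,H'\ne1/2$, each with a splitting. Let $(\Phi_a)$ and $(\Phi'_a)$ be families of local functionals of $B$ and $B'$, with the same index set, and suppose some $\Phi_a$ is nonconstant. Assume that, for all $r$, all indices $a_1,\dots,a_r$, all integers $x_1<\dots<x_r$ and all $p>0$,*
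$$
\mathbf E\prod_{i=1}^r\bar\Phi_{a_i}\circ\tau_{Nx_i}-\mathbf E\prod_{i=1}^r\bar\Phi'_{a_i}\circ\tau_{Nx_i}=O(N^{-p}) \tag{4}
$$
*as the integer $N$ tends to infinity. Then $H=H'$, and there is an all-pass filter $U$ such that, for every $a$ and every real $t$,*
$$
\Phi'_a(\tau_tUB)=\Phi_a(\tau_tB)\qquad\text{a.s.}
$$

Equality of the noise dimensions is no restriction, since unused components can be added. Before the proof, we record a consequence. Say that a process $Y_t=F(\tau_tB)$, with values in a separable metric space, has *fading memory* if there are $\mathcal F_{[-T,T]}$-measurable variables $Y^T$ with
$$
\mathbf E[\operatorname{dist}(Y_0,Y^T)\wedge1]\le Ce^{-\gamma T}. \tag{5}
$$
This holds for Lipschitz outputs of any equation driven by $B$ whose solutions converge exponentially in mean to a stationary one. The equation may be degenerate, delayed or infinite-dimensional.

**Corollary 1.** *Let $Y_t=F(\tau_tB)$ and $Y'_t=F'(\tau_tB')$ be nonconstant processes with fading memory, with $H,H'\ne1/2$. The following are equivalent:*

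(i) *$(Y_n)_{n\in\mathbb Z}$ and $(Y'_n)_{n\in\mathbb Z}$ have the same law;*

(ii) *$(Y_t)_{t\in\mathbb R}$ and $(Y'_t)_{t\in\mathbb R}$ have the same law;*

(iii) *$H=H'$ and $F'(UB)=F(B)$ a.s. for some all-pass filter $U$.*

*Proof.* Only (i) $\Rightarrow$ (iii) needs an argument. Apply Theorem 1 with $\varepsilon=0$, $\Phi_h=h(Y_0)$ and $\Phi'_h=h(Y'_0)$, where $h$ runs through a countable family of bounded Lipschitz functions separating points. $\square$

3.1. *The diagram expansion.* Let $g_k^a$ be the chaos kernels of $\Phi_a$. Lemmas 2 and 3 are proved in Section A.1.

**Lemma 2.** *The kernels of a local functional have real-analytic versions.*

We always use these versions. A *diagram* $D$ is a finite directed multigraph, loops allowed, in which each vertex $v$ has a label $a_v$ and each edge $e$ has an exponent $s_e>0$.

Place the kernel $g^{a_v}_{\deg v}$ at each vertex $v$. For each edge $e$, insert the frequency $-\omega_e$ in a slot of its initial vertex and $\omega_e$ in a slot of its final vertex, and contract the two vector indices. This gives a real-analytic scalar function $I_D(\omega)$, which does not depend on the exponents. If every exponent has the form $s_e=\beta+l_e$ with $l_e\in\mathbb N_0$, define
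$$
A(D)=\Big[\prod_e\kappa\binom{-\beta}{l_e}(-i\partial_{\omega_e})^{l_e}\Big]I_D\Big|_{\omega=0}. \tag{6}
$$
Otherwise put $A(D)=0$. Reversing the edge $e$ multiplies (6) by $(-1)^{l_e}$.

If the vertices are ordered, call $D$ *increasing* when every edge goes from a smaller vertex to a larger one. Such a diagram is specified by the numbers $D_{ij,s}$ of edges from $i$ to $j$ with exponent $s$. For $x$ in the *chamber* $\{x_1<\dots<x_r\}\subset\mathbb R^r$, set
$$
|D|=\sum sD_{ij,s},\qquad D!=\prod D_{ij,s}!,\qquad x^{-D}=\prod(x_j-x_i)^{-sD_{ij,s}}.
$$
Diagrams on the same labeled vertices are added by superposing their edges.

**Lemma 3.** *For local functionals, integers $x_1<\dots<x_r$ and $p>0$,*
$$
\mathbf E\prod_{i=1}^r\bar\Phi_{a_i}\circ\tau_{Nx_i}=\sum_{D\text{ increasing},\ |D|\le p}\frac{A(D)}{D!}\,x^{-D}N^{-|D|}+o(N^{-p}).
$$

One cannot simply compare coefficients of $x^{-D}$. Parallel edges are seen only through the sum of their exponents, and every cycle produces partial fraction identities. The following partial separation is available.

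**Lemma 4.** *Suppose a finite sum $\sum c_Dx^{-D}$ vanishes on the chamber. Then so does the subsum over those $D$ for which the numbers $\sum_s sD_{ij,s}$, $i<j$, have prescribed residues modulo one.*

*Proof.* Continue the identity analytically in the complement of the diagonals of $\mathbb C^r$. For each pair $i<j$ there is a loop along which $x_j-x_i$ winds once around zero and all other differences have winding number zero. Indeed, go near a generic point of $\{x_i=x_j\}$, circle that hyperplane, and return by the same path.

Along products of these loops, $x^{-D}$ is multiplied by a character of $\mathbb Z^{r(r-1)/2}$. Distinct systems of residues give distinct characters, and distinct characters are linearly independent. $\square$

3.2. *Separation of the diagrams.* Primes refer to the second family.

**Proposition 1.** *Under (4), $A(D)=A'(D)$ for every diagram $D$.*

*Proof.* *Step 1: the induction.* List the elements of $(\beta+\mathbb N_0)\cup(\beta'+\mathbb N_0)$ as $s_1<s_2<\cdots$. None is an integer, and only these exponents matter. Let $\mathcal R$ be the ring of complex formal series $\sum c_wz^w$, where $w$ ranges over finite sums of the $s_p$. There are finitely many such $w$ in each bounded interval, and $\mathcal R$ is an integral domain of characteristic zero.

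For any diagram $D_0$ on an ordered vertex set $V$, and $x$ in the chamber, put
$$
S_p(D_0)=\sum_D A(D_0+D)\,\frac{x^{-D}z^{|D|}}{D!}\in\mathcal R .
$$
The sum is over increasing diagrams on $V$ whose exponents are all at least $s_p$. We prove by induction:

$(\mathrm P_p)$ *If all exponents of $D_0$ are smaller than $s_p$, then $S_p(D_0)=S'_p(D_0)$ for every $x$.*

Taking constant terms will prove the proposition. For integer $x$, $(\mathrm P_1)$ follows from (4) and Lemma 3. It extends to rational $x$ by homogeneity, and then to real $x$ by continuity.

Assume $(\mathrm P_p)$ and write $s=s_p$. It suffices to show that
$$
S_p(D_0)=S'_p(D_0)\quad\text{whenever all exponents of $D_0$ are at most $s$.} \tag{7}
$$
Indeed, the binomial formula gives
$$
S_{p+1}(D_0)=\sum_{D_1}(-1)^{\#D_1}\frac{x^{-D_1}z^{|D_1|}}{D_1!}\,S_p(D_0+D_1),
$$
where $D_1$ ranges over increasing diagrams with all exponents equal to $s$, and $\#D_1$ counts edges. Thus (7) implies $(\mathrm P_{p+1})$.

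*Step 2: covering graphs.* Fix $x$ and $D_0$ as in (7). Let $e_1,\dots,e_j$ be the edges of exponent $s$, with $e_c$ going from $u_c$ to $v_c$. We may assume $j\ge1$. Let $D_-$ consist of the remaining edges.

For positive integers $n=(n_1,\dots,n_j)$, let $G=\prod_c\mathbb Z/n_c\mathbb Z$, with generators $1_c$. Define a diagram $D^n$ on $V\times G$, with labels inherited from $V$. Each *sheet* $V\times\{g\}$ carries a copy of $D_-$. For each $g$ and $c$, there is a *lifted edge* of exponent $s$ from $(u_c,g)$ to $(v_c,g+1_c)$. Put
$$
\Theta(n)=\sum_{(D_g)}A\Big(D^n+\sum_{g\in G}D_g\Big)\prod_{g\in G}\frac{x^{-D_g}z^{|D_g|}}{D_g!},
$$
where $D_g$ ranges over increasing diagrams on sheet $g$ with exponents at least $s$. Then $\Theta(1,\dots,1)=S_p(D_0)$.

We claim that
$$
\Theta(n)=\Theta'(n)\quad\text{if every } n_c\ge3. \tag{8}
$$
In this case every lifted edge joins two different sheets, and no two lifted edges join the same pair of sheets. Order the sheets so that two joined sheets are consecutive. After exchanging these two if necessary, an even number of lifted edges point backward. Let $y_g$ be the rank of sheet $g$, and place $(v,g)$ at $x_v+\lambda y_g$, with $\lambda$ large.

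Apply $(\mathrm P_p)$ on $V\times G$ to the union of the copies of $D_-$, and take the coefficient of $z^w$. This is an identity between finite sums over increasing diagrams $D$. Let $J$ be the number of lifted edges. By Lemma 4, we may retain only those $D$ whose total exponent is a noninteger on each of the $J$ pairs of vertices joined by a lifted edge.

Each retained diagram has an edge, of exponent at least $s$, on each of these pairs. Multiply the identity by $\lambda^{sJ}$ and let $\lambda\to\infty$. The surviving diagrams have exactly one edge on each such pair, of exponent $s$, and no other edges between sheets. All diagrams of this form were retained, because $s\notin\mathbb Z$.

Their edges between sheets differ from the lifted edges by an even number of reversals. These edges all have exponent $s$, so the reversals change neither $A$ nor $A'$. The limit therefore says that the coefficient of $z^{w-sJ}$ in $\Theta(n)-\Theta'(n)$, multiplied by $\prod_{g,c}|y_{g+1_c}-y_g|^{-s}$, vanishes. This proves (8).

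*Step 3: return to one sheet.* Fix all coordinates of $n$ except $n_c$, and group the sheets into $n_c$ layers according to their $c$th coordinate. The layers are identical and cyclically arranged. They are joined only by lifts of $e_c$.

By Leibniz's rule, the operation that (6) attaches to an edge is a finite sum of products of two linear functionals, one acting on each slot. Expand every lift of $e_c$ in this way, and carry out the sums over the $D_g$ within each layer. We obtain
$$
\Theta(n)=\operatorname{Tr}\mathsf T^{n_c},\qquad\Theta'(n)=\operatorname{Tr}(\mathsf T')^{n_c}\qquad(n_c\ge1),
$$
for finite square matrices $\mathsf T,\mathsf T'$ over $\mathcal R$ that do not depend on $n_c$.

Suppose these traces agree for all $n_c\ge3$. By Vandermonde's determinant, the matrices have the same nonzero eigenvalues, with multiplicities, in an algebraic closure of the fraction field of $\mathcal R$. Their traces then agree for $n_c=1$ too. Starting from (8), apply this argument successively to $c=1,\dots,j$. The result is (7). $\square$

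3.3. *Proof of Theorem 1.* *Step 1: the Hurst parameter.* Suppose $H\ne H'$, and let $D$ have an edge and satisfy $A(D)\ne0$. Then $A'(D)\ne0$, so the exponent of that edge belongs to both $\beta+\mathbb N_0$ and $\beta'+\mathbb N_0$. Hence $|\beta-\beta'|=1$. Reversing the edge multiplies $A(D)$ and $A'(D)$ by opposite signs, contradicting Proposition 1.

Thus $A(D)=0$ whenever $D$ has an edge. The constants in (6) are nonzero, so $I_D\equiv0$ by analyticity. For two vertices labeled $a$ and joined by $k$ parallel edges, $I_D=|g_k^a|^2$. Every $\Phi_a$ is then constant, contrary to assumption.

Therefore $H=H'$. Proposition 1 and analyticity now give
$$
I_D(\omega)=I'_D(\omega)\quad\text{for all $D$ and all real $\omega$.} \tag{9}
$$

*Step 2: a unitary matrix at each frequency.* Let $\mathcal G=U(m)^{(0,\infty)}$, a compact group. Extend its elements to negative frequencies by conjugation. It acts on each tensor $g^a_k(\omega_1,\dots,\omega_k)$ with nonzero frequencies through $U(\omega_1)\otimes\dots\otimes U(\omega_k)$.

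Let $\mathbf g$ be a finite collection of these tensors, closed under changing the sign of all frequencies. Let $\mathbf g'$ be its primed counterpart. The Haar average of a tensor product of members of $\mathbf g$ is its orthogonal projection onto the invariant tensors.

By the first fundamental theorem for the unitary group [22], the invariant tensors are spanned by the pairings that match each slot of frequency $\omega$ with one of frequency $-\omega$. Inner products with these pairings are values of the functions $I_D$. By (9), the Haar averages for $\mathbf g$ and $\mathbf g'$ agree.

The uniform measures on the two compact orbits thus have the same moments, including those involving conjugate entries. They coincide, so $\mathbf g'$ lies in the orbit of $\mathbf g$. By the finite intersection property, one element $U_0\in\mathcal G$ satisfies
$$
g'^{\,a}_k(\omega)=\big(U_0(\omega_1)\otimes\dots\otimes U_0(\omega_k)\big)g^a_k(\omega) \tag{10}
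$$
for all $a$, all $k$ and all nonzero frequencies. For $k=0$ this is (9) for a single vertex.

*Step 3: measurability.* Consider the analytic functions $v:\mathbb R\to\mathbb C^m$ obtained from the kernels $g_k^a$ by fixing the nonzero frequencies and the indices in all slots but one. By (10), each $U_0(\omega)v(\omega)$ is analytic on $(0,\infty)$.

Let $V(\omega)$ be the span of all the $v(\omega)$, and let $r$ be its largest dimension for $\omega>0$. Choose $v_1,\dots,v_r$ that are independent at some positive frequency. They form a basis of $V(\omega)$ outside a discrete set. Thus the restriction of $U_0(\omega)$ to $V(\omega)$ is measurable. Gram–Schmidt orthogonalization extends it to an all-pass filter $U$.

By symmetry, $g_k^a(\omega)\in\bigotimes_iV(\omega_i)$, so (10) holds almost everywhere with $U$ in place of $U_0$. Hence $\Phi'_a(UB)$ and $\Phi_a(B)$ have the same chaos expansion. Since $U$ commutes with shifts, the theorem follows. $\square$

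**4. Identification of hidden fBm-driven stochastic differential equations.** A *model* is a quadruple $M=(d,H,b,q)$. Here $H\ne1/2$, and $q$ is a weakly continuous map from $\mathbb R^d$ to the probability measures on a fixed compact metric space $\mathsf Y$. Euclidean observations are included by compactification. We assume the following throughout.

**Hypothesis.** The drift $b$ is $L$-Lipschitz. There are $c,R>0$ such that $\langle b(x)-b(y),x-y\rangle\le-c|x-y|^2$ whenever the segment $[x,y]$ avoids $\{|x|<R\}$.

Cutting a segment into at most three pieces gives, with $R_0=2R(L+c)/c$,
$$
\langle b(x)-b(y),x-y\rangle\le c|x-y|\,(R_0-|x-y|)\quad\text{for all }x,y. \tag{11}
$$
Let $\Psi_{s,t}(x,w)$ be the solution at time $t$ of $dy=b(y)\,dt+dw$, started from $x$ at time $s$, for a continuous input $w$. By (11),
$$
|\Psi_{s,t}(x,w)-\Psi_{s,t}(y,w)|-R_0\le e^{-c(t-s)}(|x-y|-R_0). \tag{12}
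$$

We allow $B$ to have $m\ge d$ components, of which the first $d$ drive the equation. Write $X^{(s)}_t=\Psi_{s,t}(0,B)$. Stationary solutions were constructed in [7]. We need the following conditional version, proved in Section A.2.

**Proposition 2.** *As $s\to-\infty$, $(X^{(s)},B)$ converges in law to a stationary solution $(X,B)$ with $\mathbf E|X_0|<\infty$. The limit is the same for any other starting point. The random measure $\nu_t=\operatorname{Law}(X_t\mid B)$ is $\mathcal F_{(-\infty,t]}$-measurable.*

*There is a splitting for which $X$ and $\bar B$ are independent given $B$ and, for all integers $k$ and $n\ge1$,*
$$
\mathbf E\Big\|\operatorname{Law}\big((X_t)_{t\ge k}\mid\bar B,(X_t)_{t\le k-n}\big)-\operatorname{Law}\big((X^{(k-n)}_t)_{t\ge k}\mid\bar B\big)\Big\|_{TV}\le Ce^{-\gamma n}. \tag{13}
$$
*The same bound holds with $X^{(s)}$, $s\le k-n$, in place of $X$. The constants are uniform when $d,L,R,1/c,|b(0)|,1/H,1/(1-H)$ are bounded.*

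The observations of $M$ are given by (1) with this stationary solution. Two models are *equivalent* if $d=d'$, $H=H'$, and there are an orthogonal matrix $O$ and a vector $\delta$ such that
$$
b'(Ox+\delta)=Ob(x),\qquad q'(Ox+\delta)=q(x),\qquad x\in\mathbb R^d.
$$
Equivalent models have the same observation law.

Call a vector $v$ *blind* if $q(x+tv)=q(x)$ for all $x$ and all real $t$. Our two conditions are:

**(C1)** No nonzero subspace $W$ of blind vectors satisfies $b(x+v)-b(x)\in W$ for all $x\in\mathbb R^d$ and $v\in W$.

**(C2)** No nonzero blind vector $v$ is such that $b(x+tv)-b(x)$ is independent of $x$ for every $t$.

**Theorem 2.** *Two models satisfying (C1) and (C2) have the same observation law if and only if they are equivalent.*

**Remark 1.** Condition (C1) is necessary. If it fails, the projection of $X$ on $W^\perp$ solves a smaller equation with the same observations. Condition (C2) excludes a hidden coordinate that enters the entire drift linearly; see Section 5.

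Both conditions hold when there is no nonzero blind vector. This covers every nonconstant sensor in dimension one. In any dimension it covers $Y_n=|X_n|+\text{noise}$, and a binary detector whose success probability is a nonzero continuous function vanishing at infinity.

For $d=2$ and $Y_n=X^1_n$, the conditions say that $b_1$ depends on $x_2$, and that $b$ is not of the form $b(x_1,0)+x_2v$ with $v$ constant.

4.1. *Two control lemmas.* We repeatedly use an *impulse argument*. Fix two models on $\mathbb R^d$, a continuous path $u$, a vector $\delta$ and times $s<s'$. Suppose that
$$
q(\Psi_{s,t}(x,w))=q'(\Psi'_{s,t}(x+\delta,w+u))\quad\text{for all $w$ and all }t\in[s,s'] \tag{14}
$$
holds for one $x$. Then it holds for every $x$. To see this, add $v\min\{(t-s)/\epsilon,1\}$ to $w$ and let $\epsilon\to0$. This translates both starting points by $v$.

For a single model, let $N_T$ be the set of $\delta$ for which (14) holds on $[0,T]$ with $u=0$. It is a closed subgroup of $\mathbb R^d$.

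**Lemma 5.** *Under (C1), $N_T$ is discrete for every $T>0$.*

*Proof.* The identity component of $N_T$ is a subspace that grows as $T$ decreases. It therefore equals a fixed subspace $W$ for all $T\le2T_0$, for some $T_0>0$. The vectors of $W$ are blind.

Take $v\in W$ and $t\le T_0$. By concatenating inputs and using the impulse argument,
$$
\Psi_{0,t}(x+v,0)-\Psi_{0,t}(x,0)\in N_{T_0}.
$$
This difference is continuous in $t$, so it stays in $W$. Its derivative at zero is $b(x+v)-b(x)$. Condition (C1) gives $W=\{0\}$. $\square$

Call $f\in\mathcal H$ *silent* if, for every $t\le0$,
$$
\int q\,d\nu_t(B+u_f)=\int q\,d\nu_t(B)\qquad\text{a.s.}
$$

**Lemma 6.** *Under (C1) and (C2), $f$ is silent if and only if the first $d$ components of $u_f$ vanish on $(-\infty,0]$.*

*Proof.* Sufficiency follows from the measurability of $\nu_t$ in Proposition 2. Conversely, let $f$ be silent, and let $u$ consist of the first $d$ components of $u_f$.

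*Step 1: arbitrary inputs.* Fix $n\ge1$. Since $\nu_t$ is transported by the flow, the pair $(\mu_n,\tilde\mu_n)=(\nu_{-n}(B),\nu_{-n}(B+u_f))$ satisfies
$$
\int q(\Psi_{-n,t}(x,w))\,\mu_n(dx)=\int q(\Psi_{-n,t}(x,w+u))\,\tilde\mu_n(dx) \tag{15}
$$
almost surely for $w=B$ and rational $t\in[-n,0]$. The pair is $\mathcal F_{(-\infty,-n]}$-measurable. By conditional full support and continuity, almost surely (15) holds for all $w$ and all $t\in[-n,0]$.

By stationarity and the Cameron–Martin theorem, the first moments of $\mu_n$ and $\tilde\mu_n$ are bounded in probability. We may therefore choose deterministic pairs satisfying (15) whose first moments are bounded uniformly in $n$.

*Step 2: collapsing the measures.* Put $o_t=\sup_{0\le r\le1}|u_{t+r}-u_t|$. This is bounded, because $u$ is uniformly $H$-Hölder. That regularity and the Riemann–Lebesgue lemma also give $o_t\to0$ as $t\to-\infty$.

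Choose a point $z$ and let $w^0_t=-b(z)t$, so that $z$ is an equilibrium for the input $w^0$. Adding $u$ changes a solution started at time $t$ by at most $e^Lo_t$ during one unit of time. By (12), solutions with input $w^0+u$ therefore enter a ball of some radius $R_1$ about $z$ and stay there. The radius does not depend on $z$, and the time needed is uniform over starting times and bounded sets of starting points.

Take $|z|>R+R_1$. In this ball solutions approach each other exponentially. Hence
$$
\Psi_{-n,s}(x,w^0+u)\to z+\delta(s),\qquad\Psi_{-n,s}(x,w^0)\to z,
$$
locally uniformly in $x$, where $z+\delta(\cdot)$ is a bounded solution with input $w^0+u$. Moreover $|\delta(t+1)|\le e^{-c}|\delta(t)|+e^Lo_t$, so $\delta(t)\to0$ as $t\to-\infty$.

In (15), use $w^0$ up to a time $s<0$ and an arbitrary input afterward. Let $n\to\infty$ and apply the impulse argument. We get
$$
q(\Psi_{s,t}(x,w))=q(\Psi_{s,t}(x+\delta(s),w+u))\quad\text{for all }x,w\text{ and }s\le t\le0. \tag{16}
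$$

*Step 3: conclusion.* For $s<t<0$ put $\delta_x=\Psi_{s,t}(x+\delta(s),u)-\Psi_{s,t}(x,0)$. By (16) and the impulse argument, every $\delta_x$ satisfies (14) on $[t,0]$, with both models equal to ours. Comparing two such identities gives $\delta_x-\delta_0\in N_{|t|}$. By Lemma 5 and continuity, $\delta_x=\delta_0$.

Divide this identity by $t-s$ and let $t\downarrow s$. We find that $b(x+\delta(s))-b(x)$ is independent of $x$. Also $q(x+\delta(s))=q(x)$, by (16). The vectors with these two properties form a closed group. It contains no line by (C2), so it is discrete.

Since $\delta$ is continuous and tends to zero at $-\infty$, it vanishes on $(-\infty,0]$. The constant path $z$ then solves the equation there for both $w^0$ and $w^0+u$. Thus $u$ is constant on $(-\infty,0]$, and $u_0=0$. $\square$

4.2. *Proof of Theorem 2.* Let $M,M'$ have the same observation law. Assume $d\ge d'$, and use noises of dimension $m=d$.

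*Step 1: applying rigidity.* For $h\in C(\mathsf Y)$, write $q_h(x)=\int h\,dq(x)$ and $\Phi_h=\mathbf E[q_h(X_0)\mid B]$. Then $\bar\Phi_h\circ\tau_k=\mathbf E[q_h(X_k)\mid\bar B]$. The conditional law of $X_0^{(-n)}$ given $\bar B$ is $\bar{\mathcal F}_{[-n,0]}$-measurable. Thus (13) and boundedness show that $\Phi_h$ is local.

Condition successively, starting with the last factor, and use (13) with $n=N$. This gives
$$
\mathbf E\prod_ih_i(Y_{Nx_i})=\mathbf E\prod_iq_{h_i}(X_{Nx_i})=\mathbf E\prod_i\bar\Phi_{h_i}\circ\tau_{Nx_i}+O(e^{-\gamma N}).
$$
The same holds for $M'$, so (4) is satisfied. Some $\Phi_h$ is nonconstant, since by Lemma 6 not every $f$ is silent. Theorem 1 gives $H=H'$ and an all-pass filter $U$ with
$$
\int q\,d\nu_t(B)=\int q'\,d\nu'_t(UB)\quad\text{a.s., for every real }t. \tag{17}
$$

*Step 2: the filter is constant.* We have $U(B+u_f)=UB+u_{Uf}$. By (17), $f$ is silent for $M$ exactly when $Uf$ is silent for $M'$.

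If $d'<d$, take $f'\ne0$ with only its last component nonzero. All shifts of $f'$ are silent for $M'$. By Lemma 6, all shifts of $U^{-1}f'$ are orthogonal to $\mathcal H_-$. This forces $f'=0$, a contradiction. Hence $d'=d$.

Lemma 6 now shows that $U$ maps $\mathcal H_-^\perp$, and therefore $\mathcal H_-$, onto itself. Transport $U$ to $L^2(\mathbb R;\mathbb R^d)$ by the Mandelbrot–Van Ness isometry. It commutes with translations and with multiplication by the indicator of every half-line. It is therefore multiplication by a constant orthogonal matrix. After rotating $M'$, we may assume $U=I$.

*Step 3: the drift and the sensor.* By (17) and conditional full support, as for (15), there are probability measures $\mu,\mu'$ with
$$
\int q(\Psi_{0,t}(x,w))\,\mu(dx)=\int q'(\Psi'_{0,t}(x,w))\,\mu'(dx)\quad\text{for all $w$ and }t\ge0.
$$
For any vector $a$, (11) and Brouwer's theorem give points $z,z'$ with $b(z)=b'(z')=-a$. They tend to infinity with $|a|$. For large $|a|$, (12) and the Hypothesis show that they attract all solutions of their respective equations with input $at$.

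Use this input for a time tending to infinity, followed by an arbitrary input. We obtain (14) on $[0,\infty)$, with $u=0$ and $\delta=z'-z$. By the impulse argument it holds for every $x$. In particular $q'(x+\delta)=q(x)$.

Each vector $\Psi'_{0,t}(x+\delta,0)-\Psi_{0,t}(x,0)$ also satisfies (14), so it differs from $\delta$ by an element of the discrete group $N'_1$. It is continuous in $t$, and hence equals $\delta$. Differentiating at zero gives $b'(x+\delta)=b(x)$. $\square$

**5. The linear case.** Three linear examples show the role of the assumptions.

*The value $H=1/2$ must be excluded.* Identify $\mathbb R^2$ with $\mathbb C$, and take $b(x)=(-1+i\vartheta)x$ and $Y_n=|X_n|$. Conditions (C1) and (C2) hold. For Brownian noise, even the continuous-time law of $|X|$ does not depend on $\vartheta$. For every other $H$, Theorem 2 recovers $|\vartheta|$ from the sampled radius.

*Condition (C2) cannot be omitted.* Take $d=2$, $Y_n=X_n^1$ and $b(x)=\mathsf Ax$, where $\mathsf A=(a_{ij})$ has negative definite symmetric part and $a_{12}\ne0$. Condition (C1) holds. The spectral density of $X^1$ is
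$$
c_H|\omega|^{1-2H}\,\frac{\omega^2+a_{12}^2+a_{22}^2}{|\det(i\omega-\mathsf A)|^2}.
$$
Move $(a_{12},a_{22})$ along a small arc of a circle about the origin, adjusting $a_{11}$ and $a_{21}$ to preserve the trace and determinant. The observation law is unchanged. The only equivalences between such models are $x_2\mapsto\pm x_2$, so this gives a continuum of inequivalent models.

*A stretched exponential does not suffice in (5).* Fix $\alpha<1$. Let $g\ne0$ be a real function of Gevrey order $1/\alpha$ with compact support in $(1,2)$. For $j=0,1$, put
$$
f_j(\omega)=|\omega|^{H-1/2}g(|\omega|-2\pi j),\qquad Y^j_t=B(e^{i\omega t}f_j).
$$
The inverse Fourier transforms of the $f_j$, and their derivatives, are $O(e^{-\gamma|t|^\alpha})$. Thus (5) holds with $T^\alpha$ in place of $T$. The covariances are $2c_H\int\cos((\omega+2\pi j)t)\,g(\omega)^2d\omega$. They agree at integer $t$ but are different functions. So (i) of Corollary 1 holds and (ii) fails.

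**6. A strongly consistent estimator.** Let $\mathcal M$ be the class of all models satisfying (C1) and (C2) whose sensor is Lipschitz for the Wasserstein distance. Give $\mathcal M$ a metric for which convergence means eventual equality of $d$, convergence of $H$, and locally uniform convergence of $b$ and $q$.

**Theorem 3.** *There are estimators $\hat M_n=\hat M_n(Y_1,\dots,Y_{2n})$ such that, under every $M\in\mathcal M$, the distance from $\hat M_n$ to the equivalence class of $M$ tends to zero almost surely. In particular, $\hat d_n=d$ eventually and $\hat H_n\to H$.*

*Proof.* We combine a minimum distance criterion, as in [10, 16], with the usual selection among increasing compact classes; compare [2].

*Step 1: compact classes.* Consider the models for which all of
$$
d,\quad L,\quad R,\quad 1/c,\quad |b(0)|,\quad \operatorname{Lip}q,\quad 1/H,\quad 1/(1-H),\quad 1/|2H-1|
$$
can be bounded by a given constant. They form a compact set, by the Arzelà–Ascoli theorem. In this set, failure of (C1) or (C2) is a closed condition, because Grassmannians and spheres are compact. Hence $\mathcal M$ is an increasing union of compact sets $\mathcal C_K$.

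Choose $h_j\in C(\mathsf Y^j)$ with $|h_j|\le1$ such that the numbers $m_j(M)=\mathbf E_Mh_j(Y_1,\dots,Y_j)$ determine the observation law. Each $m_j$ is continuous on $\mathcal C_K$. Indeed, by (13) it is a uniform limit of the corresponding expectations for $X^{(-n)}$, which are continuous in the model.

*Step 2: the estimator.* Put
$$
\hat m_{j,n}=\frac1n\sum_{k=0}^{n-1}h_j(Y_{k+1},\dots,Y_{k+j}),\qquad\rho_n(M')=\sum_{j\le n}2^{-j}|\hat m_{j,n}-m_j(M')|.
$$
Let $K_n$ be the least $K$ with $\inf_{\mathcal C_K}\rho_n<1/\log n$. Let $\hat M_n$ be the first member of a fixed dense sequence in $\mathcal C_{K_n}$ for which $\rho_n<1/\log n$. Use a fixed model if there is no such $K$.

*Step 3: the true model is eventually accepted.* Consider two summands of $\hat m_{j,n}$ at lag $k\ge Cj$, and put $T=\lceil k^{\beta/4}\rceil$. By (13), their covariance differs by $O(e^{-\gamma T})$ from that of two bounded functionals of the increments of $\bar B$ on $[-T,j]$ and on $[k-T,k+j]$.

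The maximal correlation between two Gaussian families equals their maximal linear correlation [4, 5]. By (19) below, the covariance is therefore bounded by
$$
Ce^{-\gamma T}+C(T+j)^2k^{-\beta}\le Cj^2k^{-\beta/2}.
$$
The last bound is trivial for $1\le k<Cj$. Summing over lags gives $\mathbf E\rho_n(M)\le Cn^{-\beta/4}$.

Along $n_i=\lceil i^{8/\beta}\rceil$, the Borel–Cantelli lemma gives $\rho_{n_i}(M)\le i^{-1/2}$ eventually. Between $n_i$ and $n_{i+1}$ the averages change by $O(1/i)$. Hence $\rho_n(M)=O(n^{-\beta/16})$ almost surely.

*Step 4: conclusion.* If $M\in\mathcal C_K$, then almost surely $K_n\le K$ for large $n$. The estimators thus stay in a compact subset of $\mathcal M$. Every limit point has the same values $m_j$ as $M$, and is equivalent to $M$ by Theorem 2. $\square$

**Remark 2.** The same proof applies to the solution started from $X_0=0$, since (13) remains valid and the means of the summands change by $O(e^{-\gamma k})$. It also applies to any subclass that is a countable union of compact sets.

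For example, take the scalar drifts $\theta b$ of [20], with $\theta>0$ and a known $b$ satisfying our Hypothesis. Rigid motions preserve the best Lipschitz constant, so equivalent models have the same $\theta$. We obtain a strongly consistent estimator of $\theta$ at a fixed step, with $H$ unknown, through any unknown nonconstant Lipschitz sensor.

## APPENDIX

**A.1. Proof of Lemmas 2 and 3.** In this section we equip $\mathcal H$ with the equivalent inner product given by $\bar B$. Conditioning Gaussian exponentials shows that $\mathbf E[I_k(g)\mid\bar B]$ is the multiple integral of the same kernel $g$ with respect to $\bar B$. Thus $\bar\Phi$ has the same kernels as $\Phi$.

Let $\bar\Phi^T$ be the conditional expectation in (3). Its kernels $g_k^T$ belong to $\mathcal H_T^{\otimes k}$, and $\|g_k-g_k^T\|\le C_ke^{-\gamma T}$.

*Step 1: analyticity.* Let $\varphi$ be a step function supported in $[-T,T]$, with $T\ge1$, and let $\psi\in C^1$. Then
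$$
\Big|\int\varphi\psi\Big|\le CT\,\|\hat\varphi\|\,\|\psi\|_{C^1[-2T,2T]}. \tag{18}
$$
To see this, multiply $\psi$ by a cutoff equal to one on $[-T,T]$ and supported in $[-2T,2T]$. Apply Plancherel's identity and the Cauchy–Schwarz inequality. Since $|2H-1|<1$, the truncated function satisfies
$$
\int|\hat\psi|^2|\omega|^{2H-1}d\omega\le C\big(\|\psi\|_{L^1}^2+\|\psi'\|_{L^2}^2\big),
$$
which gives (18).

Taking $\psi(t)=e^{i\zeta t}$ in each slot, we see that every $g\in\mathcal H_T^{\otimes k}$ extends to an entire function with
$$
|g(\zeta)|\le\|g\|\prod_{i=1}^kCT(1+|\zeta_i|)e^{2T|\operatorname{Im}\zeta_i|}.
$$
The series $\sum_T(g_k^{T+1}-g_k^T)$ therefore converges, exponentially fast and locally uniformly, on $\{\sum_i|\operatorname{Im}\zeta_i|<\gamma/4\}$. This proves Lemma 2. It also shows that each Taylor coefficient of $g_k^T$ at zero converges exponentially to that of $g_k$.

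*Step 2: distant windows.* For $f,g\in\mathcal H_T$ and $\xi\ge8T$, put $C_\xi(f,g)=\mathbf E[\bar B(f)\bar B(e^{i\omega\xi}g)]$. By (2), this form has the kernel $\kappa(\xi+t-s)^{-\beta}$. Applying (18) in both variables gives
$$
\|C_\xi\|\le CT^2\xi^{-\beta}. \tag{19}
$$
Taylor's formula gives in the same way, for each $J\ge2$,
$$
C_\xi(f,g)=\sum_{l<J}\xi^{-\beta-l}\kappa\binom{-\beta}{l}(-i\partial_\omega)^l\big[f(-\omega)\cdot g(\omega)\big]_{\omega=0}+O\big(T^{J+2}\xi^{-\beta-J}\|f\|\|g\|\big). \tag{20}
$$

*Step 3: truncating the chaos expansions.* Take $T=\lceil(\log N)^2\rceil$. Replacing each $\bar\Phi_{a_i}$ by $\bar\Phi^T_{a_i}$ changes the expectation in Lemma 3 by less than any power of $1/N$.

The processes $W_i(f)=\bar B(e^{i\omega Nx_i}f)$ are isonormal on $\mathcal H_T$. Put $\varrho^2=rCT^2N^{-\beta}$, with $C$ from (19), and take $N$ large. There are jointly Gaussian isonormal processes $\tilde W_i$ with cross-covariances $\varrho^{-2}C_{N(x_j-x_i)}$, because these forms have norm at most $1/r$. Jointly in law,
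$$
W_i=\varrho\tilde W_i+\sqrt{1-\varrho^2}\,W_i^\perp,
$$
where the $W_i^\perp$ are isonormal, independent of each other and of $\tilde W$.

By Mehler's formula [15], integrating out the $W_i^\perp$ multiplies the $k$th chaos of each factor by $\varrho^k$. By hypercontractivity, that chaos has $L^r$ norm at most $Cr^{k/2}$. The resulting expansion is absolutely convergent, and the terms of total chaos degree above $2J$ contribute $O(\varrho^{2J})$.

*Step 4: conclusion.* By the diagram formula [17], the remaining terms form a finite sum over loopless multigraphs on $\{1,\dots,r\}$. A multigraph with multiplicities $k_{ij}$ contributes the contraction of the kernels $g^T$ through the forms $C_{N(x_j-x_i)}$, divided by $\prod k_{ij}!$.

By the Cauchy–Schwarz inequality, such a contraction is bounded by the product of the norms of its kernels and forms. We may therefore substitute (20) on every edge. By Step 1, we may then replace the Taylor coefficients of $g^T$ by those of $g$. The multinomial formula produces the terms $A(D)x^{-D}N^{-|D|}/D!$. For $J$ large enough, all errors are $o(N^{-p})$. $\square$

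**A.2. Proof of Proposition 2.** We show that, given $\bar B$, the solution at integer times is a Markov chain that mixes uniformly in $\bar B$.

*Step 1: minorization.* Choose $\vartheta\in(0,1)$ with $L(e^{L\vartheta}-1)\le c/4$. Since $L\ge c$, we have $e^{L\vartheta}-1\le1$. Choose $\chi\in C_c^\infty(0,\vartheta)$ with $0\le\chi\le1$ and $\int\chi\ge\vartheta/2$, and then $\varepsilon>0$ as in Lemma 1.

Fix $x$ and a continuous input $w$. For $\xi\in\mathbb R^d$, put
$$
v_t(\xi)=\Psi_{0,t}(x,w+\xi\chi)-\Psi_{0,t}(x,w)-\xi\chi(t).
$$
For $t\le\vartheta$, Gronwall's lemma shows that $v_t$ is $(e^{L\vartheta}-1)$-Lipschitz, and $v_t(0)=0$. With $y_t=\Psi_{0,t}(x,w)$, we have $\dot v_t=b(y_t+\xi\chi(t)+v_t)-b(y_t)$. Therefore, by (11),
$$
\langle v_\vartheta(\xi),\xi\rangle\le\int_0^\vartheta c|\xi|\big(R_0-\chi(t)|\xi|\big)dt+\vartheta L(e^{L\vartheta}-1)|\xi|^2\le c\vartheta|\xi|\big(R_0-|\xi|/4\big).
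$$
By Brouwer's theorem, there is a radius $K$, independent of $x$ and $w$, such that $v_\vartheta(\{|\xi|\le K\})$ contains the ball of radius $R_0+2$ about zero.

A $1$-Lipschitz map does not increase Lebesgue measure. It follows that the law of $\Psi_{0,\vartheta}(x,w+\varepsilon\eta_0\chi)$ dominates a fixed positive multiple of Lebesgue measure on the ball of radius $R_0+2$ about $y_\vartheta$.

If $|x-x'|\le R_0+1$, the two corresponding balls contain a common unit ball, by (12). The solutions can therefore be coupled to agree at time one with probability at least some $p_0>0$. Under this coupling their expected distance at time one is at most a constant $C_1$. Both constants are independent of $x,x',w$.

*Step 2: contraction.* As in the proof of Harris' theorem in [8], we use a weighted distance, here $V(x,x')=\mathbf 1_{x\ne x'}(1+\alpha|x-x'|)$ with $\alpha=p_0/(2C_1)$.

If $0<|x-x'|\le R_0+1$, the preceding coupling makes the expected value of $V$ after one step at most $1-p_0/2$. If $|x-x'|>R_0+1$, use the same $\eta_0$ for both solutions. By (12), their distance is multiplied by at most $1-c_1$, where $c_1=(1-e^{-c})/(R_0+1)$. Then $V$ is multiplied by at most $1-c_1\alpha/(1+\alpha)$.

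Each transition thus contracts the Lipschitz seminorm associated with $V$ by a fixed factor smaller than one. For every path of $\bar B$, the conditional transition kernels satisfy
$$
\|P^{\bar B}_{k-n,k}(x,\cdot)-P^{\bar B}_{k-n,k}(x',\cdot)\|_{TV}\le Ce^{-\gamma n}(1+|x-x'|). \tag{21}
$$

*Step 3: the stationary solution.* Compare the solution on each unit interval with the one restarted from zero. By (12) and Gronwall's lemma, $\mathbf E|X^{(s)}_{t+1}|\le e^{-c}\mathbf E|X^{(s)}_t|+C$. Hence $\sup_{t\ge s}\mathbf E|X_t^{(s)}|\le C$.

Together with (21), this shows that, for each integer $k$, the law of
$$
\big(\bar B,\ (\eta_j)_{j\ge k},\ (X_t^{(s)})_{t\ge k}\big)
$$
converges in total variation as the real number $s$ tends to $-\infty$. The limit does not depend on the starting point. These limits are consistent and define a solution $X$ jointly with $(\bar B,Z)$. It obeys the same moment bound, and $(\eta_j)_{j\ge k}$ is independent of $(\bar B,(X_t)_{t\le k})$. Estimate (13) now follows from (21), for $X$ as well as for $X^{(s)}$.

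For every real $t$, the pair $(X^{(s)}_{t+\cdot},\tau_tB)$ has the law of $(X^{(s-t)},B)$. So $(X,B)$ is stationary under all real shifts.

Finally, let $F$ be a bounded measurable function of the path on a compact interval. The convergence above implies that $F(X^{(s)})$ converges weakly, in $L^2(\sigma(\bar B,Z))$, to $\mathbf E[F(X)\mid\bar B,Z]$. Each $F(X^{(s)})$ is a function of $B$, so the limit is too. This is the asserted conditional independence. If $F$ depends only on the value at time $t$, the limit is $\mathcal F_{(-\infty,t]}$-measurable, which proves the assertion about $\nu_t$. All constants used depend only on bounds for the quantities listed in the proposition. $\square$
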